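\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fsp{{\mathfrak{sp}}}
\newcommand\fso{{\mathfrak{so}}}
\newcommand\sat{\text{\rm -sat}}
\newcommand\nlss{\text{\rm NL-sat}}
\newcommand\Par{\operatorname{Par}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Span{\operatorname{Span}}

\title{Newell-Littlewood cones and sections of tensor cones}
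\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gao-Orelowitz-Ressayre-Yong showed that the tensor cone of $\fsp(2m)$, restricted to partitions with at most $n$ rows, is the Newell-Littlewood cone for every $m\geq n$. We find all instances of this rank independence for semisimple and affine Lie algebras. We prove:
\begin{itemize}
\item a rational subspace of weights cuts out a smaller tensor cone if and only if projection onto it preserves the tensor cone, if and only if it satisfies an explicit condition on the simple roots;
\item versions of their theorem for repeated rows in types $B$, $C$, $D$, in the exact range of ranks, and for affine symplectic algebras; and
\item irredundancy of the inequalities for the resulting truncated cones, which answers their Question~1.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq 1$. Let $\Par_n$ be the set of partitions with at most $n$ parts, and $\Par_n^\QQ$ the rational cone it spans. The \emph{Newell-Littlewood numbers} are built from Littlewood-Richardson coefficients by
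\[
N_{\lambda,\mu,\nu}=\sum_{\alpha,\beta,\gamma}c^\lambda_{\alpha,\beta}\,c^\mu_{\beta,\gamma}\,c^\nu_{\gamma,\alpha}.
\]
Let $\nlss(n)$ consist of those $(\lambda,\mu,\nu)\in(\Par_n^\QQ)^3$ with $N_{t\lambda,t\mu,t\nu}\neq0$ for some $t>0$. For $m\geq 2n$, these numbers are tensor product multiplicities of $\fsp(2m)$ \cite{KT}. The main theorem of S.~Gao-G.~Orelowitz-N.~Ressayre-A.~Yong \cite[Theorem~1.1]{GORY} is that, for cones, the restriction on $m$ can be dropped:
\begin{equation}\label{eq:GORY}
\nlss(n)=\fsp(2m)\sat\cap(\Par_n^\QQ)^3\qquad\text{for all } m\geq n.
\end{equation}
They derive from it their descriptions of $\nlss(n)$ by inequalities and by eigenvalues. J.~Min \cite{Min} has since proved that $N_{\lambda,\mu,\nu}>0$ at every integral point of $\nlss(n)$ with $|\lambda|+|\mu|+|\nu|$ even.

Equation \eqref{eq:GORY} says that a certain linear section of the tensor cone of $\fsp(2m)$ is the tensor cone of $\fsp(2n)$. Our goal is to determine all sections with this property.

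Let $\fg$ be a complex semisimple Lie algebra or an affine Kac-Moody algebra, possibly twisted. Let $E$ be its rational weight space, with invariant form $(\ ,\ )$, simple roots $\alpha_i$ ($i\in\Delta$), Weyl group $W$ and dominant cone $E^+$. The \emph{tensor cone} is
\[
\fg\sat=\{(\lambda,\mu,\nu)\in(E^+)^3\,:\,\exists t>0\quad V(t\nu)\subset V(t\lambda)\otimes V(t\mu)\}.
\]
Let $F\subset E$ be a subspace. If $\fg$ is affine, with null root $\delta$, we always assume that $\delta\in F$, that $F\not\subset\delta^\perp$ and that $\dim F\geq3$, as is the case for any affine weight space. The form is then nondegenerate on $F$. Let $\pi:E\to F$ be the orthogonal projection; it acts on triples componentwise.

\begin{definition}\label{def:adm}
$F$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] the distinct rays spanned by the nonzero vectors $\pi(\alpha_i)$ have linearly independent generators $\beta_1,\dots,\beta_r$; and
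\item[(A2)] $w_b(\beta_b)=-\beta_b$ for each $b$, where $w_b$ is the longest element of the parabolic subgroup of $W$ given by $K_b=\{i\in\Delta:\pi(\alpha_i)\in\QQ\beta_b\}$.
\end{itemize}
\end{definition}

In the affine case $r=\dim F-1\geq2$, so $K_b\neq\Delta$ and $w_b$ exists. If $F$ is admissible, then suitable multiples of the $\beta_b$ are the simple roots of a semisimple or affine Lie algebra $\fg_F$ with weight space $F$ (Lemma~\ref{lem:basic}). No embedding of $\fg_F$ in $\fg$ is assumed. Our main result is:

\begin{theorem}\label{th:main}
Let $\fg$ be semisimple or affine. The following are equivalent:
\begin{enumerate}
\item $F$ is admissible;
\item $\fg\sat\cap F^3$ is the tensor cone of a semisimple or affine Lie algebra whose weight space is $F$, with the restricted form;
\item $\pi(\fg\sat)\subset\fg\sat$.
\end{enumerate}
When these hold,
\begin{equation}\label{eq:main}
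\fg_F\sat=\fg\sat\cap F^3=\pi(\fg\sat).
\end{equation}
\end{theorem}

The main examples are the spans of faces of the dominant chamber,
\[
E_J=\{\lambda\in E:(\lambda,\alpha_j)=0\text{ for all }j\in J\},\qquad J\subset\Delta.
\]
Here (A1) is automatic, and (A2) says that \emph{for each $i\notin J$, the opposition involution of the diagram $J\cup\{i\}$ fixes $i$}. Equation \eqref{eq:GORY} is the case of type $C_m$ and $J=\{n+1,\dots,m\}$. Conditions of this kind come from the work of J.~Tits \cite{Tits}, G.~Lusztig \cite{Lusztig} and B.~M\"uhlherr \cite{Muhlherr} on relative Weyl groups.

Besides \eqref{eq:GORY}, several cases of \eqref{eq:main} are known for semisimple $\fg$. P.~Belkale-S.~Kumar \cite{BK10} computed the section for the fixed space of the diagram automorphism in type $A$; see \cite{Kumar} for the other diagram automorphisms. M.~Schuster \cite{Schuster} treated some subgroups arising from centralizers of torus elements, including the standard inclusions in types $B$ and $C$, for which he also considers the projection. When $F$ is the Cartan subspace of a real form of $\fg$, the section can be found by combining L.~O'Shea-R.~Sjamaar \cite{OS} with M.~Kapovich-B.~Leeb-J.~Millson \cite{KLM}. Theorem~\ref{th:main} covers all admissible subspaces by one argument, extends to affine algebras, and shows that there are no other examples.

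We record two consequences for the Newell-Littlewood cone. For $\lambda\in\Par_n^\QQ$, let $\lambda^{[d]}$ be obtained by repeating each part $d$ times and padding with zeros.

\begin{corollary}\label{cor:NL}
Let $d\geq1$, and let $\fg$ be a semisimple symplectic or orthogonal Lie algebra of rank $m\geq dn$. The equivalence
\[
(\lambda,\mu,\nu)\in\nlss(n)\iff(\lambda^{[d]},\mu^{[d]},\nu^{[d]})\in\fg\sat
\]
holds on $(\Par_n^\QQ)^3$, except when $\fg=\fso(2dn)$ with $d$ odd, where it fails. Outside of this exception, $\fg\sat$ is mapped onto $\nlss(n)$ by
\[
(\lambda_1,\dots,\lambda_m)\longmapsto(\lambda_1+\dots+\lambda_d,\ \dots,\ \lambda_{(n-1)d+1}+\dots+\lambda_{nd}).
\]
\end{corollary}

Write the weights of the affine algebra $\widehat{\fsp}(2m)$ as $k\Lambda_0+\lambda+a\delta$ with $\lambda\in\QQ^m$.

\begin{corollary}\label{cor:affine}
For all $m\geq n$, the triples in $\widehat{\fsp}(2m)\sat$ whose finite parts lie in $\Par_n^\QQ$ are exactly the triples in $\widehat{\fsp}(2n)\sat$.
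\end{corollary}

One recovers \eqref{eq:GORY} by taking $a=0$ in all three weights, and large levels.

The projection in \eqref{eq:main} also lets us pass to any number of factors. The section alone would not do this, since intermediate weights need not lie in $F$.

\begin{corollary}\label{cor:s}
If $F$ is admissible, \eqref{eq:main} holds for the cones of tuples $(\lambda_1,\dots,\lambda_s,\nu)$ such that $V(t\nu)\subset V(t\lambda_1)\otimes\dots\otimes V(t\lambda_s)$ for some $t>0$.
\end{corollary}

Our second theorem compares minimal lists of inequalities. Call a facet of a tensor cone \emph{regular} if it contains a triple of strictly dominant weights. Write its inequality as
\begin{equation}\label{eq:facet}
(\lambda,\xi_1)+(\mu,\xi_2)+(\nu,\xi_3)\geq0,
\end{equation}
and call $(\xi_1,\xi_2,\xi_3)$, up to a positive scalar, its \emph{normal}.

\begin{theorem}\label{th:facets}
Let $\fg$ be semisimple and let $F=E_J$ be admissible. These three sets coincide:
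\begin{enumerate}
\item the normals of the regular facets of $\fg_F\sat$;
\item the normals of the regular facets of $\fg\sat$ that lie in $F^3$;
\item the normals of the regular facets of $\fg\sat$ that satisfy $(\xi_p,\alpha_j)\geq0$ for $p=1,2,3$ and all $j\in J$.
\end{enumerate}
\end{theorem}

As a result, the inequalities of \cite[Theorem~5.1]{GORY} for the truncated tensor cone are irredundant on every admissible face, and \cite[Question~1]{GORY} has a positive answer; see Corollary~\ref{cor:question}.

The inclusion $\fg_F\sat\subset\fg\sat$ comes from P.~Littelmann's path model \cite{Littelmann}, in the spirit of Kapovich-Millson \cite{KM}. The harder step is to show that each inequality of $\fg_F\sat$ is valid on $\fg\sat$. A general point of a facet gives a relation $H_1+H_2=H_3$ among Hermitian elements of a Levi subalgebra. We transport this relation from $\fg_F$ to $\fg$ and count negative eigenvalues on both sides. Index counts at such points go back to A.~Horn \cite{Horn} (see also A.~Knutson \cite{Knutson}), and the transversality we obtain is Belkale-Kumar's Levi-movability \cite{BK06}.

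We do not settle the analogue of Theorem~\ref{th:main} for Kac-Moody algebras of indefinite type. Our proof needs a complete list of inequalities for $\fg_F\sat$, and it needs the proper Levi subalgebras to be finite-dimensional.

\section{Background on tensor cones}

\subs§ection{Notation}
Our reference for Kac-Moody algebras is \cite{Kac}. Let $\Phi$ be the set of roots, $Q$ the root lattice, and $Q^+=\sum_i\QQ_{\geq0}\alpha_i$. The cones $Q^+$ and $E^+$ are dual. We use the form to view $E$ inside the Cartan subalgebra $\fh$, so that $x\in E$ acts on a vector of weight $\gamma$ by $(x,\gamma)$. In the affine case, the \emph{level} of $x$ is $(x,\delta)$. A \emph{fundamental coweight} is a $\tau\in E$ that pairs to $1$ with one simple root and to $0$ with the others.

For $\tau\in E^+$, let $\fg^\tau$ be its centralizer. This is the Levi subalgebra whose simple roots are the $\alpha_i$ orthogonal to $\tau$. Let $W_\tau$ be its Weyl group. Define $\fg^\tau\sat\subset E^3$ as before, using weights dominant for $\fg^\tau$. Assume, in the affine case, that $\tau$ has positive level. Then $\fg^\tau$ is finite-dimensional, and so is each eigenspace
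\[
\fg_c=\bigoplus_{(\alpha,\tau)=c}\fg_\alpha\qquad(c\neq0).
\]

\subsection{The path model}
Let $\fl$ be $\fg$ or one of the $\fg^\tau$. Write $\xi\succeq\xi'$ if $\xi'$ is reached from $\xi$ by a sequence of steps $\eta\mapsto s_\beta\eta$, with $\beta$ a positive real root of $\fl$ and $(\eta,\beta)<0$. On the orbit of a dominant weight this is the Bruhat order.

\begin{proposition}[\cite{Littelmann}]\label{prop:LS}
A triple $(\lambda,\mu,\nu)$ of $\fl$-dominant weights lies in $\fl\sat$ if and only if there are $\mu_1\succeq\dots\succeq\mu_k$ in the Weyl orbit of $\mu$, and positive rationals $a_1,\dots,a_k$ with sum $1$, such that each $\lambda+a_1\mu_1+\dots+a_j\mu_j$ is $\fl$-dominant and the last one equals $\nu$.
\end{proposition}

This is Littelmann's tensor product rule in terms of Lakshmibai-Seshadri paths. A given path is subject to finitely many integrality conditions, which all hold after dilation. The criterion involves only the reflections and the chamber. Hence we get the following statement, which for semisimple $\fg$ is in \cite{KLM}.

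\begin{corollary}\label{cor:rescale}
If two such algebras have the same weight space and form, and their simple roots agree up to positive scalars, then they have the same tensor cone. The same holds for their Levi subalgebras.
\end{corollary}

This applies to $\fg$ and its Langlands dual, whose simple roots are $2\alpha_i/(\alpha_i,\alpha_i)$. It also lets us replace a twisted affine algebra by an untwisted one: double the shortest simple root in type $A_{2n}^{(2)}$, and pass to the dual otherwise.

\subsection{Sums of Hermitian elements}
Let $\fl=\fg^\tau$ be finite-dimensional. Let $U_\fl$ be the standard compact form of the simply connected group with Lie algebra $[\fl,\fl]$. For the next result, see \cite[Theorem~2.4]{GORY} or \cite{Kumar}.

\begin{theorem}\label{th:KN}
A triple $(x_1,x_2,x_3)\in E^3$ of $\fl$-dominant weights lies in $\fl\sat$ if and only if there are $k_1,k_2\in U_\fl$ such that
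\begin{equation}\label{eq:herm}
H_1+H_2=H_3,\quad\text{where } H_1=\Ad(k_1)x_1,\ H_2=\Ad(k_2)x_2,\ H_3=x_3.
\end{equation}
\end{theorem}

On a finite-dimensional $\fl$-module with weights in $E$, the $H_p$ are Hermitian for a common inner product. The eigenvalues of $H_p$ are the numbers $(x_p,\gamma)$, with $\gamma$ running over the weights.

\subsection{The Belkale-Kumar inequalities}
Let $\mathcal I(\fg)$ be the set of $(\tau,u,v,w)$, where $\tau$ is a fundamental coweight, $u,v,w$ are minimal length representatives of cosets in $W/W_\tau$, and the Schubert class $\epsilon_w$ has coefficient $1$ in the deformed product $\epsilon_u\odot_0\epsilon_v$ of \cite{BK06,BrK}. Here $\epsilon_w$ has degree $2\ell(w)$, so
\begin{equation}\label{eq:length}
\ell(w)=\ell(u)+\ell(v).
\end{equation}
The associated inequality is
\begin{equation}\label{eq:BK}
(\nu,w\tau)\leq(\lambda,u\tau)+(\mu,v\tau).
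\end{equation}

\begin{theorem}\label{th:BK}
Let $\fg$ be semisimple or untwisted affine.
\begin{itemize}
\item[(a)] Let $\lambda,\mu,\nu\in E^+$. In the affine case, assume that $\lambda$ and $\mu$ have positive levels, whose sum is the level of $\nu$. Then $(\lambda,\mu,\nu)\in\fg\sat$ if and only if \eqref{eq:BK} holds for all elements of $\mathcal I(\fg)$.
\item[(b)] Each of these inequalities defines a face of $\fg\sat$ of codimension one.
\item[(c)] On this face, $(u^{-1}\lambda,v^{-1}\mu,w^{-1}\nu)\in\fg^\tau\sat$.
\end{itemize}
\end{theorem}

For semisimple $\fg$, (a) is due to Belkale-Kumar \cite{BK06}, (b) to Ressayre \cite{Res10}, and (c) follows from the reduction rule \cite{Roth}. For affine $\fg$, (a) and (c) are due to Ressayre \cite{Res22}, and (b) to Kumar-Ressayre \cite{KR}.

The face in (b) is regular. Indeed, on the span of $\fg\sat$, the form defining \eqref{eq:BK} is not proportional to the equation of a chamber wall: it depends on all three weights in the semisimple case, and it is nonzero at $(0,0,\delta)$ in the affine case.

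\section{Admissible subspaces}

In this section $F$ is admissible. We choose $\beta_b$ on its ray so that $\pi(Q)=\bigoplus_b\ZZ\beta_b$.

\subsection{The root system of $F$}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $\beta_b$ is a nonnegative combination of the $\alpha_i$ with $i\in K_b$. The element $w_b$ preserves $F$ and acts on it as the reflection in $\beta_b$.
\item[(b)] The $\beta_b$ are the simple roots of a Lie algebra $\fg_F$ with weight space $F$, which is semisimple or affine according as $\fg$ is. Its dominant cone is $F^+=F\cap E^+=\pi(E^+)$.
\item[(c)] For each real root $\beta$ of $\fg_F$, the set $\Psi_\beta=\{\alpha\in\Phi:\pi(\alpha)\in\QQ\beta\}$ is a finite root system of real roots. Its Weyl group has an element acting on $F$ as $s_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in F$ we have $(x,\alpha_i)=(x,\pi\alpha_i)$; we use this repeatedly.

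(a) The form is positive semidefinite on the span of the roots, which contains $\beta_b$. So $\beta_b$ is dominant for $K_b$, and $2\beta_b=\beta_b-w_b\beta_b$ is a nonnegative combination of the $\alpha_i$ with $i\in K_b$. In particular $(\beta_b,\beta_b)>0$. The hyperplane $F\cap\beta_b^\perp$ of $F$ is orthogonal to these $\alpha_i$, so $w_b$ fixes it pointwise.

(b) Let $a\neq b$, and pick $j$ with $\pi\alpha_j\in\QQ_{>0}\beta_b$. Then $j\notin K_a$, so $(\beta_a,\alpha_j)\leq0$ by (a). Hence $(\beta_a,\beta_b)\leq0$. Since $w_b$ preserves $Q$ and commutes with $\pi$, it preserves $\pi(Q)$. Thus $2(\beta_a,\beta_b)/(\beta_b,\beta_b)\in\ZZ$, and we have a symmetrizable generalized Cartan matrix. It is positive definite if $\fg$ is semisimple. Otherwise it is positive semidefinite of corank one, and its null vector $\delta=\pi\delta$ involves every $\beta_b$; so it is affine. Clearly $F^+=F\cap E^+\subset\pi(E^+)$. For $\lambda\in E^+$, (a) gives $(\pi\lambda,\beta_b)=(\lambda,\beta_b)\geq0$, so $\pi\lambda\in F^+$.

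(c) Every root lies in $Q^+$ or $-Q^+$. By (A1), $\Psi_{\beta_b}$ is therefore the root system generated by $K_b$. The general case follows by applying products of the $w_a$, which commute with $\pi$.
\end{proof}

Let $W_F$ be the Weyl group of $\fg_F$. By (a), each element of $W_F$ is the restriction to $F$ of an element of $W$. We denote such a lift by the same letter.

\begin{example}
In Bourbaki's numbering, these faces $E_J$ are admissible:
\[
\begin{array}{c|c|c|c|c|c}
\fg&E_7&E_8&F_4&E_8&E_8\\ \hline
J&\{2,3,4,5\}&\{2,3,4,5\}&\{2,3\}&\{2,3,4,5,6,7\}&\{2,3,4,5,7,8\}\\ \hline
\fg_F&C_3&F_4&B_2&B_2&G_2
\end{array}
\]
The last three do not come from real forms. Neither do the subspaces in Corollary~\ref{cor:NL} with $d\geq3$. In type $C_3$, the set $J=\{1\}$ is not admissible, since the opposition involution of $\{1,2\}$ moves $2$.
\end{example}

\subsection{Lifting paths}

\begin{proposition}\label{prop:incl}
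For every $\tau\in F^+$ we have $\fg_F^\tau\sat\subset\fg^\tau\sat$. In particular, $\fg_F\sat\subset\fg\sat$.
\end{proposition}

\begin{proof}
A weight in $F$ that is dominant for $\fg_F^\tau$ is dominant for $\fg^\tau$. By Proposition~\ref{prop:LS}, it remains to show the following: if $\xi\in F$, and $\beta$ is a positive real root of $\fg_F^\tau$ with $(\xi,\beta)<0$, then $\xi\succeq s_\beta\xi$ for $\fg^\tau$.

The roots in $\Psi_\beta$ are orthogonal to $\tau$. Those that are positive in $\Phi$ form a positive system of $\Psi_\beta$, and they project to nonnegative multiples of $\beta$. So $s_\beta\xi$ is dominant for $\Psi_\beta$. By Lemma~\ref{lem:basic}(c), it lies in the orbit of $\xi$ under the Weyl group of $\Psi_\beta$. In a finite root system, the dominant element of an orbit is reached from any other by successive reflections in positive roots with negative pairing. Hence $\xi\succeq s_\beta\xi$.
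\end{proof}

\subsection{Counting roots}
For a real root $\beta$ of $\fg_F$, set
\[
m(\beta)=\#\{\alpha\in\Phi:\pi\alpha\in\QQ_{>0}\beta\}.
\]
This number is finite and $W_F$-invariant. Let $\lambda\in F$ be strictly dominant for $\fg_F$, and let $x\in W_F\lambda$. Then
\begin{equation}\label{eq:nonzero}
(x,\alpha)\neq0\quad\text{for every }\alpha\in\Phi\text{ with }\pi\alpha\neq0.
\end{equation}
Indeed, we may take $x=\lambda$, and one of $\pm\pi\alpha$ is a nonnegative combination of the $\beta_b$.

For $\tau\in F^+$, let $n_\tau(x)$ be the dimension of the sum of the root spaces $\fg_\alpha$ with $(\alpha,\tau)>0>(\alpha,x)$.

\begin{lemma}\label{lem:count}
For $x$ as above, $n_\tau(x)=\sum m(\beta)$, summed over the real roots $\beta$ of $\fg_F$ with $(\beta,\tau)>0>(\beta,x)$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Phi$ satisfy $(\alpha,\tau)>0>(\alpha,x)$. By \eqref{eq:nonzero}, the form $(\pi\alpha,\cdot)$ has constant sign on each open chamber of $W_F$. It is positive on the dominant chamber and negative on the chamber of $x$. Along a gallery joining these, its sign changes across some wall, so it vanishes on that wall. Hence $\pi\alpha$ is a positive multiple of a unique real root $\beta$ of $\fg_F$, and $(\beta,\tau)>0>(\beta,x)$. Conversely, each such $\beta$ accounts for $m(\beta)$ roots $\alpha$. These are real by Lemma~\ref{lem:basic}(c), so they have multiplicity one.
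\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{Facets are balanced on each orbit of roots}
Lifting from $W_F$ to $W$ weights the roots by $m(\beta)$. We therefore need \eqref{eq:length} to hold for every invariant weighting.

\begin{proposition}\label{prop:balance}
Let $\fg$ be semisimple or untwisted affine, and let $(\tau,u,v,w)\in\mathcal I(\fg)$. Let $(\lambda^\circ,\mu^\circ,\nu^\circ)$ be a strictly dominant triple on the corresponding facet, and set
\[
(x_1,x_2,x_3)=(u^{-1}\lambda^\circ,v^{-1}\mu^\circ,w^{-1}\nu^\circ).
\]
For a $W_\tau$-orbit $\Omega$ of real roots pairing positively with $\tau$, let $n_\Omega(x)=\#\{\beta\in\Omega:(\beta,x)<0\}$. Then
\[
n_\Omega(x_3)=n_\Omega(x_1)+n_\Omega(x_2).
\]
\end{proposition}

\begin{proof}
We first prove
\begin{equation}\label{eq:inertia}
n_\Omega(x_3)\leq n_\Omega(x_1)+n_\Omega(x_2).
\end{equation}
By Theorem~\ref{th:BK}(c), $(x_1,x_2,x_3)\in\fg^\tau\sat$. The irreducible component containing $\Omega$ has at most two root lengths. By Corollary~\ref{cor:rescale}, we may pass to the Langlands dual if necessary, and so assume that $\Omega$ consists of short roots.

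Let $M$ be the irreducible $\fg^\tau$-module whose extremal weights are $\Omega$. Any other weight $\gamma$ of $M$ lies in the root lattice of that component, has smaller norm than a short root, and satisfies $(\gamma,\tau)>0$. Short roots have the least positive norm in this lattice \cite[Proposition~5.10]{Kac}. So there is no such $\gamma$ in the semisimple case. In the affine case $\gamma$ is a positive multiple of $\delta$, and then $(x_p,\gamma)>0$. Hence the operator $H_p$ of \eqref{eq:herm} has exactly $n_\Omega(x_p)$ negative eigenvalues on $M$. The number of negative eigenvalues is subadditive on Hermitian operators, which gives \eqref{eq:inertia}.

Since $u$ is a minimal coset representative, every positive root that $u$ makes negative pairs positively with $\tau$. Thus $\sum_\Omega n_\Omega(x_1)=\ell(u)$, and similarly for $v$ and $w$. By \eqref{eq:length}, the sum of the inequalities \eqref{eq:inertia} is an equality. So each of them is an equality.
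\end{proof}

\begin{remark}
In type $C_n$, the orbit of long roots gives the condition $|A'|+|B'|+|C'|=r$ of \cite[Theorem~1.2]{GORY}.
\end{remark}

\subsection{A criterion for valid inequalities}
Let $\tau\in E^+$, of positive level if $\fg$ is affine. Define $n_\tau(x)$ as in Lemma~\ref{lem:count}.

\begin{proposition}\label{prop:valid}
Let $u,v,w\in W$. Suppose there are $\lambda^\circ,\mu^\circ,\nu^\circ\in E^+$ such that $(x_1,x_2,x_3)=(u^{-1}\lambda^\circ,v^{-1}\mu^\circ,w^{-1}\nu^\circ)$ satisfies:
\begin{itemize}
\item[(i)] $(x_1,x_2,x_3)\in\fg^\tau\sat$;
\item[(ii)] $(x_p,\alpha)\neq0$ for $p=1,2,3$ and all roots $\alpha$ with $(\alpha,\tau)>0$;
\item[(iii)] $n_\tau(x_3)=n_\tau(x_1)+n_\tau(x_2)<\infty$.
\end{itemize}
Then \eqref{eq:BK} holds on all of $\fg\sat$.
\end{proposition}

\begin{proof}
Take $k_1,k_2$ and $H_p$ as in \eqref{eq:herm}. For $c>0$, condition (ii) lets us write $\fg_c=P_{p,c}\oplus N_{p,c}$, where these are the positive and negative spectral subspaces of $H_p$. Consider
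\begin{equation}\label{eq:tangent}
\fg_c\longrightarrow\fg_c/P_{1,c}\oplus\fg_c/P_{2,c}\oplus\fg_c/N_{3,c}.
\end{equation}
On a nonzero vector of the kernel, the Hermitian forms of $H_1$ and $H_2$ would be positive and that of $H_3$ negative. This contradicts \eqref{eq:herm}. So \eqref{eq:tangent} is injective, and $\dim N_{3,c}\leq\dim N_{1,c}+\dim N_{2,c}$. By (iii), equality holds for every $c$. Hence \eqref{eq:tangent} is bijective for every $c>0$.

Let $\fb$ and $\fb^-$ be the standard and opposite Borel subalgebras. Set
\[
\fb_1=\Ad(k_1)(u^{-1}\fb),\qquad\fb_2=\Ad(k_2)(v^{-1}\fb),\qquad\fb_3=w^{-1}\fb^-.
\]
If $(x_1,\alpha)>0$ then $u\alpha$ is positive, so $P_{1,c}\subset\fb_1$. Likewise $P_{2,c}\subset\fb_2$ and $N_{3,c}\subset\fb_3$. Let $\fq=\fg^\tau\oplus\bigoplus_{c<0}\fg_c$, and let $\fd\subset\fg^3$ be the diagonal. The surjectivity of \eqref{eq:tangent} gives $\fg^3=\fd+\fq^3+(\fb_1\times\fb_2\times\fb_3)$. By the Poincar\'e-Birkhoff-Witt theorem,
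\begin{equation}\label{eq:PBW}
\mathcal U(\fg^3)=\mathcal U(\fd)\,\mathcal U(\fq^3)\,\mathcal U(\fb_1\times\fb_2\times\fb_3).
\end{equation}

Now let $V(\nu)\subset V(\lambda)\otimes V(\mu)$. Let $V(\nu)^\vee$ be the restricted dual, and $M=V(\lambda)\otimes V(\mu)\otimes V(\nu)^\vee$. By complete reducibility, $M$ carries a nonzero $\fd$-invariant linear form $\Theta$. Let $e_1,e_2,e_3$ be extremal vectors in the three factors, of weights $u^{-1}\lambda$, $v^{-1}\mu$ and $-w^{-1}\nu$. The vector $e=k_1e_1\otimes k_2e_2\otimes e_3$ generates $M$ over $\fg^3$, and it is an eigenvector of $\fb_1\times\fb_2\times\fb_3$. By \eqref{eq:PBW}, $M=\mathcal U(\fd)\,\mathcal U(\fq^3)e$. So $\Theta$ is nonzero on $\mathcal U(\fq^3)e$.

Since $k_1$ and $k_2$ commute with $\tau$, the diagonal action of $\tau$ on $e$ has eigenvalue
\[
(\lambda,u\tau)+(\mu,v\tau)-(\nu,w\tau).
\]
No eigenvalue on $\mathcal U(\fq^3)e$ is larger. By invariance, $\Theta$ vanishes on every eigenspace with nonzero eigenvalue. Hence the displayed number is nonnegative.
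\end{proof}

\subsection{Admissibility is sufficient}
Assume (1). By Proposition~\ref{prop:incl},
\[
\fg_F\sat\subset\fg\sat\cap F^3\subset\pi(\fg\sat).
\]
We show that $\pi(\fg\sat)\subset\fg_F\sat$. This gives \eqref{eq:main}, and with it (2) and (3).

Let $(\lambda,\mu,\nu)\in\fg\sat$. Its projection is dominant by Lemma~\ref{lem:basic}(b). In the affine case $\pi$ preserves levels, and the level of $\nu$ is the sum of the other two. If $\lambda$ or $\mu$ has level zero, then it is a multiple of $\delta$ and $\nu=\lambda+\mu$; the claim is then clear. So assume the levels are positive. If $\fg_F$ is twisted, replace it by an untwisted algebra using Corollary~\ref{cor:rescale}. This changes neither the tensor cones nor the rays spanned by the real roots, so Proposition~\ref{prop:incl} and Lemma~\ref{lem:count} still apply.

By Theorem~\ref{th:BK}(a), we must check \eqref{eq:BK} at $(\pi\lambda,\pi\mu,\pi\nu)$ for each $(\tau,u,v,w)\in\mathcal I(\fg_F)$. As $u\tau,v\tau,w\tau\in F$, this is the same as \eqref{eq:BK} at $(\lambda,\mu,\nu)$.

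Choose $(\lambda^\circ,\mu^\circ,\nu^\circ)$ on the corresponding facet of $\fg_F\sat$, strictly dominant for $\fg_F$. Lift $u,v,w$ to $W$. We verify the hypotheses of Proposition~\ref{prop:valid} for $\fg$.

Condition (i) follows from Theorem~\ref{th:BK}(c) for $\fg_F$ and Proposition~\ref{prop:incl}. If $(\alpha,\tau)>0$ then $\pi\alpha\neq0$, so (ii) follows from \eqref{eq:nonzero}. Finally, $m$ is constant on each orbit $\Omega$ of Proposition~\ref{prop:balance}, applied to $\fg_F$. Lemma~\ref{lem:count} therefore reads
\[
n_\tau(x_p)=\sum_\Omega m(\Omega)\,n_\Omega(x_p),
\]
and Proposition~\ref{prop:balance} gives (iii). Thus \eqref{eq:BK} holds on $\fg\sat$, as required.

\subsection{Admissibility is necessary}
Now $F$ is any subspace as in the introduction. We need two lemmas.

\begin{lemma}\label{lem:A1}
If $\pi(E^+)\subset E^+$ then {\rm(A1)} holds, and the $\beta_b$ span the extremal rays of $\pi(Q^+)$. Moreover $\beta_b\in\Span(\alpha_i:i\in K_b)$.
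\end{lemma}

\begin{proof}
Since $\pi$ is self-adjoint, $\pi(Q^+)\subset Q^+$. So $\pi(Q^+)$ is a pointed polyhedral cone. Let $\beta_1,\dots,\beta_r$ span its extremal rays, and define $K_b$ as in (A2). Write $\beta_b=\sum c_i\alpha_i$ with $c_i\geq0$. Then $\beta_b=\sum c_i\pi\alpha_i$, and extremality shows that only the $i\in K_b$ occur.

Suppose $\pi\alpha_i\neq0$. Either $(\pi\alpha_i,\alpha_i)=(\pi\alpha_i,\pi\alpha_i)>0$, or $\pi\alpha_i$ is a positive multiple of $\delta$. In both cases $\alpha_i$ occurs in the expansion of $\pi\alpha_i\in Q^+$. It therefore occurs in some $\beta_b$, and so $i\in K_b$. Thus every nonzero $\pi\alpha_i$ lies on an extremal ray. Each $\beta_b$ involves some $\alpha_i$ with $\pi\alpha_i\neq0$, and this $\alpha_i$ occurs in no other $\beta_a$. Hence the $\beta_b$ are linearly independent.
\end{proof}

For $K\subset\Delta$ of finite type, let $w_K$ be the longest element of its Weyl group. Let $x_K$ be the orthogonal projection of $x\in E$ to $S_K=\Span(\alpha_i:i\in K)$.

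\begin{lemma}\label{lem:dual}
If $(\lambda,\mu,\nu)\in\fg\sat$, $\lambda+\mu-\nu\in S_K$ and $\nu_K=0$, then $\lambda_K=-w_K\mu_K$.
\end{lemma}

\begin{proof}
After dilation, $V(\lambda)\otimes V(\mu)$ has a highest weight vector of weight $\nu$. Since $\lambda+\mu-\nu\in S_K$, it lies in the tensor product of the irreducible submodules of highest weights $\lambda$ and $\mu$ for the Levi subalgebra given by $K$. Since $\nu_K=0$, it is invariant under the semisimple part of this subalgebra. So the two submodules are dual for that semisimple part.
\end{proof}

Assume (2) or (3). We claim that the conclusions of Lemma~\ref{lem:A1} hold, and that for each $\beta=\beta_b$ and $K=K_b$ there is a triple
\begin{equation}\label{eq:test}
(\lambda,\mu,\nu)\in\fg\sat\cap F^3\ \text{ with }\ \lambda+\mu-\nu\in\QQ\beta,\quad(\mu,\beta)=(\beta,\beta),\quad(\nu,\beta)=0.
\end{equation}
Granting this, we have $\beta\in S_K$, and $x_K=\frac{(x,\beta)}{(\beta,\beta)}\beta$ for all $x\in F$. Lemma~\ref{lem:dual} then shows that $-w_K\beta=\lambda_K$ is a nonnegative multiple of $\beta$. Comparing norms gives (A2).

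Suppose (3) holds. The triples $(\lambda,0,\lambda)$ show that $\pi(E^+)\subset E^+$, so Lemma~\ref{lem:A1} applies. Choose $\mu\in F\cap E^+$ with $(\mu,\beta)=(\beta,\beta)$; then $\mu_K=\beta$. Choose $\lambda'\in E^+$ with $\lambda'_K=-w_K\beta$, and set $\nu'=\lambda'+w_K\mu$. Then $\nu'_K=0$. Also $\lambda'+\mu-\nu'\in Q^+\cap S_K$, so $\nu'$ is dominant. By Proposition~\ref{prop:LS} with $k=1$, $(\lambda',\mu,\nu')\in\fg\sat$. Its projection satisfies \eqref{eq:test}.

Suppose (2) holds, for an algebra $\fg'$. The triples $(\lambda,0,\lambda)$ show that its dominant cone is $F\cap E^+$. Let $\beta$ be a simple root of $\fg'$, and choose $\mu\in F\cap E^+$ with $(\mu,\beta)=(\beta,\beta)$. The weight $\nu=\mu+s_\beta\mu=2\mu-2\beta$ is dominant for $\fg'$. By Proposition~\ref{prop:LS}, $(\mu,\mu,\nu)\in\fg'\sat\subset\fg\sat$. Hence $\beta\in Q^+$. This holds for all simple roots of $\fg'$, so $\pi(E^+)\subset E^+$ and Lemma~\ref{lem:A1} applies. The cone $\pi(Q^+)$ is dual to $F\cap E^+$ in $F$, so we may take the $\beta_b$ to be the simple roots of $\fg'$. The triple $(\mu,\mu,\nu)$ satisfies \eqref{eq:test}.

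This completes the proof of Theorem~\ref{th:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:s}]
A tuple $(\lambda_1,\dots,\lambda_s,\nu)$ lies in the cone if and only if there are dominant weights $\kappa_1=\lambda_1,\kappa_2,\dots,\kappa_s=\nu$ such that each $(\kappa_{j-1},\lambda_j,\kappa_j)$ lies in the tensor cone. Apply $\fg_F\sat\subset\fg\sat$ and $\pi(\fg\sat)\subset\fg_F\sat$ to each of these triples.
\end{proof}

\section{Facets of truncated tensor cones}

In this section $\fg$ is semisimple and $F=E_J$ is admissible. Let $f$ denote the left side of \eqref{eq:facet}.

\begin{proof}[Proof of Theorem~\ref{th:facets}]
Clearly (2) is contained in (3). Take a normal in (3), and a strictly dominant triple $z=(\lambda,\mu,\nu)$ on its facet. The vector $\lambda-\pi\lambda$ lies in $S_J$ and is strictly dominant for $J$. So it is a combination of the $\alpha_j$ ($j\in J$) with all coefficients positive. The same holds for $\mu$ and $\nu$. Therefore $f(z)\geq f(\pi z)$, with equality only if every $\xi_p$ lies in $F$. But $f(z)=0$, and $f(\pi z)\geq0$ by Theorem~\ref{th:main}. Hence (2) and (3) coincide.

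Take a normal in (2). Then $f=f\circ\pi$, and $f\geq0$ on $\fg_F\sat$. By \eqref{eq:main}, $\pi$ maps the facet into $\fg_F\sat\cap\ker f$. The image spans a hyperplane of $F^3$, and it contains a triple that is strictly dominant for $\fg_F$. So the normal is in (1).

Finally take a normal in (1). By Theorem~\ref{th:BK}(a), it is $(u\tau,v\tau,-w\tau)$ for some $(\tau,u,v,w)\in\mathcal I(\fg_F)$. By \eqref{eq:main}, $f\geq0$ on $\fg\sat$. Lifts of $u,v,w$ preserve the root system generated by $J$. Multiplying them by elements of its Weyl group, which acts trivially on $F$, we may assume that they preserve its positive roots.

Take $(x_1,x_2,x_3)\in\fg^\tau\sat$ as in the proof of Theorem~\ref{th:main}. Since $\tau$ is also a fundamental coweight of $\fg$, the cone $\fg^\tau\sat$ spans a hyperplane of $E^3$. Let $(y_1,y_2,y_3)$ be a small element of its relative interior, and consider
\[
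\bigl(u(x_1+y_1),\ v(x_2+y_2),\ w(x_3+y_3)\bigr).
\]
For $j\in J$, the first weight pairs with $\alpha_j$ to give $(y_1,u^{-1}\alpha_j)>0$. For $j\notin J$, the pairing is positive because $(ux_1,\alpha_j)>0$. The other two weights are similar, so the triple is strictly dominant. It lies in $\fg\sat$, by Theorem~\ref{th:KN} applied first to $\fg^\tau$ and then to $\fg$. These triples fill an open subset of $\ker f$. So the normal is in (2).
\end{proof}

The paper \cite{GORY} uses the symmetric convention, in which $\nu$ is replaced by $-w_0\nu$. A lift of the longest element of $W_F$ sends $F^+$ to $-F^+$, so it agrees with $w_0$ on $F$. Hence $-w_0$ preserves $F$ and $J$, and Theorem~\ref{th:facets} holds in either convention.

Let $P_J$ be the standard parabolic subgroup given by $J$. By \cite[Theorem~5.1]{GORY}, the truncated cone on $E_J$ is cut out by those Belkale-Kumar inequalities whose three Schubert varieties are $P_J$-stable. For $\fsp(2m)$ and $E_J=\QQ^n$, this list is written out in \cite[Proposition~5.2]{GORY} in terms of triples of subsets of $[2m]$. Their Question~1 asks whether these subsets always avoid $[n+1,2m-n]$, and whether the resulting subsets of $[2n]$ satisfy the Littlewood-Richardson condition in rank $n$.

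\begin{corollary}\label{cor:question}
If $E_J$ is admissible, the list of \cite[Theorem~5.1]{GORY} for $P=Q=R=P_J$ is irredundant. Both parts of \cite[Question~1]{GORY} have a positive answer.
\end{corollary}

\begin{proof}
Each inequality of the list defines a regular facet of the full tensor cone, by Theorem~\ref{th:BK}(b). In the symmetric convention, its normal is $(-u\tau,-v\tau,-w\tau)$, where $u,v,w$ index the three Schubert varieties. These are $P_J$-stable, which means that $u\tau,v\tau,w\tau$ pair nonpositively with the $\alpha_j$ for $j\in J$. So the normal belongs to the set (3) of Theorem~\ref{th:facets}. It therefore lies in $F^3$ and is the normal of a regular facet of the truncated cone. Distinct inequalities of the list have distinct normals, which proves irredundancy.

In the symplectic case, the normal lies in $F^3$ exactly when the three subsets avoid $[n+1,2m-n]$. The inequality is then a regular facet of $\fsp(2n)\sat$. So it occurs in the list of \cite[Theorem~1.2]{GORY}, and it satisfies the Littlewood-Richardson conditions stated there.
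\end{proof}

\section{Application to Newell-Littlewood numbers}

\begin{proof}[Proof of Corollary~\ref{cor:NL}]
Here $E=\QQ^m$, $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<m$, and $\alpha_m$ is $\varepsilon_m$, $2\varepsilon_m$ or $\varepsilon_{m-1}+\varepsilon_m$. Let $F$ be spanned by
\[
e_b=\varepsilon_{(b-1)d+1}+\dots+\varepsilon_{bd}\qquad(1\leq b\leq n).
\]
Then (A1) holds, with rays spanned by $e_b-e_{b+1}$ for $b<n$, and by $e_n$.

For $b<n$, the element $w_b$ reverses the $2d$ coordinates occurring in $e_b$ and $e_{b+1}$, so it negates $e_b-e_{b+1}$. The element $w_n$ negates the coordinates $(n-1)d+1,\dots,m$, with one exception: in type $D$ it fixes the last coordinate when $m-(n-1)d$ is odd. So $w_ne_n=-e_n$, unless $\fg=\fso(2dn)$ with $d$ odd.

Outside of that case, $F$ is admissible and $W_F$ is the group of signed permutations of the $e_b$. By Theorem~\ref{th:main} and Corollary~\ref{cor:rescale}, $\fg\sat\cap F^3=\pi(\fg\sat)$ is $\fsp(2n)\sat$ in the basis $(e_b)$. The case $\fg=\fsp(4n)$, $d=1$ is in the stable range, so it identifies this cone with $\nlss(n)$. The map in the statement is $d\pi$, written in the basis $(e_b)$.

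Now let $\fg=\fso(2dn)$ with $d$ odd. Take $\lambda=\mu=(1^n)$ and $\nu=(1)$. This triple lies in $\nlss(n)$, since the term $\alpha=\gamma=(1)$, $\beta=(2^{n-1},1)$ contributes to $N_{2\lambda,2\mu,2\nu}$. Suppose $(\lambda^{[d]},\mu^{[d]},\nu^{[d]})\in\fg\sat$. By Theorem~\ref{th:KN}, there are real skew-symmetric matrices with $X_1^2=X_2^2=-1$ such that $X=X_1+X_2$ has rank $2d$ and $X^2=-1$ on its image. The matrix $Y=X_1-X_2$ anticommutes with $X$, and $X^2+Y^2=-4$. So $X$ and $Y/\sqrt3$ make the image of $X$ a quaternionic vector space. Then $4$ divides $2d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Assume $m>n$, and let $F=\QQ\Lambda_0\oplus\QQ^n\oplus\QQ\delta$. The roots $\alpha_0=\delta-2\varepsilon_1,\alpha_1,\dots,\alpha_{n-1}$ lie in $F$. Moreover $\pi\alpha_n=\varepsilon_n$, and the other simple roots project to $0$. For $b<n$, the node $b$ is isolated in $K_b$, while $K_n$ has type $C_{m-n+1}$. So $F$ is admissible. The simple roots of $\fg_F$ are positive multiples of those of $\widehat{\fsp}(2n)$. Apply Theorem~\ref{th:main} and Corollary~\ref{cor:rescale}.
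\end{proof}

\begin{remark}
One cannot replace cones by semigroups in \eqref{eq:main}. For $\lambda=(1,1)$, the module $V(\lambda)$ occurs in $V(\lambda)\otimes V(\lambda)$ for $\fsp(6)$, but not for $\fsp(4)$.
\end{remark}

\end{document}
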